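\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{discussion}[thm]{Discussion}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\projdim}{pd}
\DeclareMathOperator{\arank}{ara}
\newcommand{\naturals}{\mathbb{N}}

\title[Regularity of Unmixed Bipartite Edge Ideals]{A Short Proof of the
Regularity Formula for Unmixed Bipartite Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kummini showed that the regularity of the quotient by an unmixed bipartite
edge ideal is the largest size of an antichain in an associated directed
graph. We prove this by a single induction, using only one short exact
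sequence and the Koszul complex from homological algebra. We also give
short proofs of his results on depth and arithmetic rank.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $\Bbbk$ and a finite bipartite graph $G$ in which every vertex
lies on an edge. Write $V$ for the vertex set, $R = \Bbbk[V]$, and
$I = (vw : vw \text{ is an edge of } G)$ for the \emph{edge ideal}. Suppose
that $G$ is \emph{unmixed}, \textit{i.e.}, that all its minimal vertex
covers have the same size $c = \height I$. Then $G$ has a perfect matching
$x_1y_1, \ldots, x_cy_c$, with the $x_i$ on one side and the $y_i$ on the
other. Let $\mathfrak d_G$ be the directed graph on $[c] = \{1, \ldots,
c\}$ with an edge from $i$ to $j \neq i$ whenever $x_iy_j \in I$. An
\emph{antichain} is a subset of $[c]$ in which no two distinct elements are
joined by a directed path. A set of edges of $G$ is \emph{pairwise
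disconnected} (or an \emph{induced matching}) if the edges are disjoint and
their endpoints span no further edge. Our purpose is to give a simple proof
of the main theorem of M.~Kummini's paper~\cite{Kum}.

\begin{thm}[{\cite[Theorem~1.1]{Kum}}]
\label{thm:reg}
For an unmixed bipartite graph $G$, the following are equal: $\reg R/I$,
the largest size of an antichain in $\mathfrak d_G$, and the largest size
of a pairwise disconnected set of edges of $G$.
\end{thm}

The original proof lists the associated primes of $I$, passes to the
Alexander dual, reduces to a Cohen-Macaulay graph by polarization and flat
base change, and then applies the resolution of J.~Herzog and
T.~Hibi~\cite{HH}. M.~Mahmoudi \textit{et al.}~\cite{MMCRTY} extended the
theorem to very well-covered graphs using the same reduction; see
also~\cite{KPTY} for a study of these graphs through local cohomology. The
simplest earlier proof that we know is due to
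R.~Woodroofe~\cite[Section~4.3]{Woo}. He covers $G$ by co-chordal
subgraphs, using the perfection of an auxiliary graph, and concludes with
Fr\"oberg's theorem on linear resolutions and the theorem of G.~Kalai and
R.~Meshulam~\cite{KM} on the regularity of a sum of monomial ideals.

Our proof needs none of these results. Its whole content is
Proposition~\ref{prop:main}, an induction that replaces an ideal $J$ by
$(J,x)$ and $(J:x)$ for a variable $x$. Such inductions are standard;
see S.~Morey and R.~Villarreal~\cite{MV}. For Cohen-Macaulay bipartite
graphs one was already used by Kummini~\cite[Proposition~5.1]{KumMult},
which is the argument closest to ours, and Alexander dual versions appear
in~\cite[Theorem~3.3]{VT} and~\cite[Theorem~3.2]{MMCRTY}. In those settings
the graph has a vertex of degree one, and removing its neighbour stays
within the class. An unmixed bipartite graph need not have such a vertex,
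and deleting a vertex may destroy unmixedness, as the $4$-cycle shows. We
get around this by bounding the regularity for every subset of the $x_i$ at
once, in terms of the antichains of that subset, and by taking for $x$ a
vertex with maximal neighbourhood. (Inclusion of neighbourhoods has been
used to study independence complexes by A.~Engstr\"om~\cite{Eng}, and
regularity by T.~B{\i}y{\i}ko\u{g}lu and Y.~Civan~\cite{BC}.)

The other two theorems of~\cite{Kum} also have short proofs, which we
include; they play no part in the proof of Theorem~\ref{thm:reg}. Let $Z_a$
be the \emph{strong component} of $a \in [c]$, which consists of $a$ and
the vertices joined to $a$ by directed paths in both directions. Put
\[
\xi = \max \Big\{ \sum_{a \in A} (|Z_a| - 1) :
A \text{ is an antichain in } \mathfrak d_G \Big\}.
\]

\begin{thm}[{\cite[Corollary~3.7 and Theorem~1.2]{Kum}}]
\label{thm:depth}
For an unmixed bipartite graph $G$, we have $\projdim R/I = c + \xi$ and
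$\depth R/I = c - \xi$. In particular, $\depth R/I$ is at least the number
of strong components of $\mathfrak d_G$.
\end{thm}

The \emph{arithmetic rank} $\arank I$ is the least number of generators of
an ideal with radical $I$. Let $\breve{\mathfrak d}$ be a maximal acyclic
subgraph of $\mathfrak d_G$; it is a poset (Discussion~\ref{disc:breve}).
Let $\breve I$ be generated by the $x_iy_i$ and the $x_iy_j$ with $ij$ an
edge of $\breve{\mathfrak d}$.

\begin{thm}[{\cite[Theorem~1.3]{Kum}}]
\label{thm:ara}
For an unmixed bipartite graph $G$, we have $\arank I \leq \arank \breve I
+ \projdim R/I - \height I$. If $\breve{\mathfrak d}$ is isomorphic to a
subset of $\naturals^2$ with the componentwise order, then $\arank I =
\projdim R/I$.
\end{thm}

Section~\ref{sec:edge} recalls two known lemmas, with their proofs.
Section~\ref{sec:reg} treats Theorems~\ref{thm:reg} and~\ref{thm:depth},
and Section~\ref{sec:ara} treats Theorem~\ref{thm:ara}.

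\section{Edge Ideals}
\label{sec:edge}

For a finitely generated graded $R$-module $M \neq 0$, the numbers $\reg M$
and $\projdim M$ are the largest values of $j-l$ and of $l$, respectively,
with $\tor_l^R(\Bbbk, M)_j \neq 0$. If $L$ is generated by $n \geq 0$
variables, the Koszul complex gives $\reg R/L = 0$ and $\projdim R/L = n$.
For a monomial ideal $J$ and a variable $x \notin J$, applying
$\tor^R(\Bbbk, -)$ to
\[
0 \longrightarrow \big(R/(J:x)\big)(-1) \xrightarrow{\ x\ } R/J
\longrightarrow R/(J,x) \longrightarrow 0
\]
gives
\begin{align}
\reg R/J &\leq \max \{ \reg R/(J,x),\ 1 + \reg R/(J:x) \},
\label{eq:reg} \\
\projdim R/J &\leq \max \{ \projdim R/(J,x),\ \projdim R/(J:x) \}.
\label{eq:pd}
\end{align}

\begin{discussion}
\label{disc:matching}
From now on $G$ is unmixed and bipartite. Each side of $G$ is a minimal
vertex cover, so it has $c$ elements. K\"onig's theorem says that, in a
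bipartite graph, a largest matching and a smallest vertex cover have the
same size. This provides the perfect matching $x_1y_1, \ldots, x_cy_c$. A
minimal vertex cover has $c$ elements and meets each of these edges, so it
contains exactly one of $x_j$ and $y_j$ for each $j$. Write $i \preceq j$
if $x_iy_j$ is an edge; thus $I = (x_iy_j : i \preceq j)$.
\hfill\qedsymbol
\end{discussion}

\begin{lemma}[\cite{Rav, Vil}]
\label{lem:trans}
If $i \preceq j$, then every neighbour of $x_j$ is a neighbour of $x_i$.
In other words, $\preceq$ is transitive.
\end{lemma}

\begin{proof}
If $z$ is adjacent to $x_j$ but not to $x_i$, then $V \setminus \{x_i,
z\}$ is a vertex cover. A minimal vertex cover inside it contains both
$y_j$ and $x_j$, which is impossible.
\end{proof}

So $\preceq$ is a preorder. The antichains of $\mathfrak d_G$ are its sets
of pairwise incomparable elements, and $Z_a = \{i : a \preceq i \preceq
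a\}$. Every non-empty $S \subseteq [c]$ has a \emph{minimal} element, by
which we mean an $a \in S$ such that $i \in S$ and $i \preceq a$ imply $a
\preceq i$.

\begin{lemma}[{\cite[Lemma~2.2]{Kat}}]
\label{lem:lower}
If $G$ has $r$ pairwise disconnected edges, then $\reg R/I \geq r$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of these edges, $W$ their set of endpoints, and
$\sigma$ the multidegree of $\prod_{v \in W} v$. Compute $\tor$ from the
Koszul resolution of $\Bbbk$. In multidegree $\sigma$ only monomials of
$\Bbbk[W]$ occur, and $I \cap \Bbbk[W] = J \cap \Bbbk[W]$. Hence
$\tor_r^R(\Bbbk, R/I)_\sigma = \tor_r^R(\Bbbk, R/J)_\sigma$. This is
non-zero because the $r$ edges form a regular sequence, and $\sigma$ has
total degree $2r$.
\end{proof}

\section{Regularity and Depth}
\label{sec:reg}

For $S \subseteq [c]$, let $w(S)$ be the largest size of an antichain
contained in $S$, and put
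\[
I_S = (x_iy_j : i \in S,\ j \in [c],\ i \preceq j).
\]
Only the first index is confined to $S$, so $I_S$ need not be unmixed.

\begin{propn}
\label{prop:main}
For every $S \subseteq [c]$ and every ideal $L$ generated by variables,
$\reg R/(I_S + L) \leq w(S)$.
\end{propn}

\begin{proof}
We use induction on $|S|$; the case $S = \varnothing$ is $\reg R/L = 0$.
Let $J = I_S + L$ and let $a$ be a minimal element of $S$. We have
\begin{equation}
\label{eq:sum}
(J, x_a) = I_{S \setminus \{a\}} + L + (x_a),
\end{equation}
so $\reg R/(J,x_a) \leq w(S)$ by induction. If $x_a \in L$, we are done.
Otherwise, with $T = \{i \in S : a \not\preceq i\}$,
\begin{equation}
\label{eq:colon}
(J : x_a) = I_T + L + (y_j : a \preceq j),
\end{equation}
since, by transitivity, each generator $x_iy_j$ of $I_S$ with $a \preceq i$
lies in the last summand. As $a$ is minimal, it is incomparable with every
element of $T$, and so can be added to any antichain in $T$. By induction,
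$1 + \reg R/(J:x_a) \leq 1 + w(T) \leq w(S)$. Now apply~\eqref{eq:reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $r$ be the largest size of a pairwise disconnected set of edges. For an
antichain $A$, the edges $x_ay_a$ with $a \in A$ are pairwise disconnected.
This, Lemma~\ref{lem:lower} and Proposition~\ref{prop:main} (with $S = [c]$
and $L = 0$) give, in turn,
\[
w([c]) \leq r \leq \reg R/I \leq w([c]). \qedhere
\]
\end{proof}

\begin{remark}
The same argument proves~\cite[Theorem~B]{MMCRTY}, that $\reg R/I = r$ for
very well-covered graphs, which co-chordal covers cannot
do~\cite[Section~4.5]{Woo}. These are the unmixed graphs with a perfect
matching $x_1y_1, \ldots, x_cy_c$ such that no two $y_i$ are
adjacent~\cite[Section~1]{MMCRTY}. The proofs of Lemmas~\ref{lem:trans}
and~\ref{lem:lower} apply unchanged. Let $I_S$ be generated by the edges
containing some $x_i$ with $i \in S$, and let $w(S)$ be the largest size of
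a pairwise disconnected subset of $\{x_iy_i : i \in S\}$.
Then~\eqref{eq:colon} holds if the last summand is generated by all the
neighbours of $x_a$, and $T$ is the set of $i \in S$ such that neither
$x_i$ nor $y_i$ is adjacent to $x_a$. For $i \in T$, minimality of $a$
excludes the edge $x_iy_a$. So again $1 + w(T) \leq w(S)$, and the rest is
as before.
\end{remark}

To find the depth, we follow the same recursion to its end.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Start with $S = [c]$ and $L = 0$, and repeatedly branch to the
ideals~\eqref{eq:sum} and~\eqref{eq:colon} until $S$ is empty. A chosen
index leaves $S$, so the case $x_a \in L$ never arises. On a given branch,
let $D$ and $A$ be the sets of indices at which~\eqref{eq:sum}
and~\eqref{eq:colon}, respectively, were taken. The branch ends at
\[
(x_i : i \in D) + (y_j : j \in U), \quad \text{where }
U = \{ j : a \preceq j \text{ for some } a \in A \}.
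\]
Any index chosen after $a \in A$ is incomparable with $a$, so $A$ is an
antichain. For the same reason, if $a \preceq i$ with $a \in A$ and $i \in
D$, then $i$ was chosen before $a$; since $i$ was minimal at that time, $i
\in Z_a \setminus \{a\}$. Thus $|D \cap U| \leq \xi$, and $|D| + |U| \leq c
+ \xi$. By~\eqref{eq:pd}, $\projdim R/I \leq c + \xi$.

For the reverse inequality, let $A$ be an antichain attaining $\xi$, define
$U$ as above, and put $Z = \bigcup_{a \in A} Z_a$. Set
\[
K = (x_i : i \notin U) + (y_j : j \in U \setminus Z) + \sum_{a \in A} K_a,
\quad \text{where } K_a = (x_iy_j : i, j \in Z_a).
\]
Then $I \subseteq K$. Indeed, if $i \preceq j$, $i \in U$ and $j \notin U
\setminus Z$, then $j \in Z$, so $a \preceq i \preceq j \preceq a'$ for
some $a, a' \in A$; this forces $a = a'$ and $i, j \in Z_a$. Also $fK
\subseteq I$ for $f = \prod_{i \notin U} y_i \prod_{j \in U \setminus Z}
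x_j$. Hence $I$ and $K$ have the same localization at the prime $\mathfrak
q$ generated by the variables not dividing $f$. The generators of $K$
involve only these variables, so the minimal resolution of $R/K$ stays
minimal over $R_{\mathfrak q}$. Therefore $\projdim R/I \geq \projdim R/K$.

Write $K_a = X \cap Y$, with $X = (x_i : i \in Z_a)$ and $Y = (y_i : i \in
Z_a)$. In the exact sequence
\[
0 \longrightarrow R/K_a \longrightarrow R/X \oplus R/Y \longrightarrow
R/(X+Y) \longrightarrow 0,
\]
the last two modules have projective dimensions $|Z_a|$ and $2|Z_a|$, so
$\projdim R/K_a \geq 2|Z_a| - 1$. The summands of $K$ involve disjoint sets
of variables, whence
\[
\projdim R/K \geq c - |Z| + \sum_{a \in A} (2|Z_a| - 1) = c + \xi.
\]
So $\projdim R/I = c + \xi$, and $\depth R/I = c - \xi$ by the
Auslander-Buchsbaum formula. If there are $t$ strong components, their
sizes, each lowered by one, add up to $c - t$. Thus $\xi \leq c - t$.
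\end{proof}

\section{Arithmetic Rank}
\label{sec:ara}

As in~\cite[Section~4]{Kum}, and in the tradition of T.~Schmitt and
W.~Vogel~\cite{SV}, the equations below are sums of monomial generators.
The proof of Proposition~\ref{prop:diff} is a variant of that
of~\cite[Proposition~4.2]{Kum}, from which we take the use of Dilworth's
theorem. The use of two linear orders in Proposition~\ref{prop:plane} is
also Kummini's. The simplification there is a closed formula for the
equations, which replaces his auxiliary graph and induction.

\begin{discussion}
\label{disc:breve}
Choose a linear order on each strong component. Write $i \trianglelefteq j$
if either $i \preceq j$ and $Z_i \neq Z_j$, or $Z_i = Z_j$ and $i$ is at
most $j$ in the chosen order. This is a partial order. Every acyclic
subgraph of $\mathfrak d_G$ is contained in the graph of such an order,
since its restriction to each component extends to a linear order. Hence
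$\breve{\mathfrak d}$ has this form, whether it is taken maximal among all
acyclic subgraphs or among the transitively closed ones, and $\breve I =
(x_iy_j : i \trianglelefteq j)$. Relabel so that each component is an
interval of integers on which $\trianglelefteq$ is the usual order.
\hfill\qedsymbol
\end{discussion}

\begin{propn}
\label{prop:diff}
We have $\arank I \leq \arank \breve I + \xi$.
\end{propn}

\begin{proof}
For a strong component $Z$ and $1 \leq d < |Z|$, let $h_{Z,d} \in I$ be the
sum of the $x_iy_j$ with $i, j \in Z$ and $i - j = d$. Declare $h_{Z,d} <
h_{Z',d'}$ if $Z \neq Z'$ and the elements of $Z$ precede those of $Z'$
under $\preceq$. Antichains of this poset have at most $\xi$ elements, so,
by Dilworth's theorem, it is a disjoint union of at most $\xi$ chains. Form
the sum of each chain. It is enough to show that a prime $\mathfrak p$
containing $\breve I$ and these sums contains $I$.

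Call $Z$ \emph{active} if $x_iy_j \notin \mathfrak p$ for some $i, j \in
Z$. Distinct active components are incomparable, for otherwise some $x_i$
from the lower and some $y_j$ from the upper would give $x_iy_j \in \breve
I \setminus \mathfrak p$. So each chain has at most one member outside
$\mathfrak p$, and hence none, since its sum is in $\mathfrak p$. Suppose
that $Z$ is active. Take the greatest $i \in Z$ with $x_i \notin \mathfrak
p$ and the least $j \in Z$ with $y_j \notin \mathfrak p$. Then $i > j$,
because $\breve I \subseteq \mathfrak p$, and $x_iy_j$ is the only term of
$h_{Z,i-j}$ outside $\mathfrak p$. This contradicts $h_{Z,i-j} \in
\mathfrak p$. So no component is active, and $I \subseteq \mathfrak p$.
\end{proof}

\begin{propn}
\label{prop:plane}
If $\breve{\mathfrak d}$ is isomorphic to a subset of $\naturals^2$, then
$\arank \breve I \leq c$.
\end{propn}

\begin{proof}
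The two lexicographic orders on $\naturals^2$ give linear orders $\leq_1$
and $\leq_2$ on $[c]$ such that $i \trianglelefteq j$ if and only if $i
\leq_1 j$ and $i \leq_2 j$. For $i \trianglelefteq j$, let
\[
Q(i,j) = \{ k \in [c] : i \leq_1 k \text{ and } k \leq_2 j \}.
\]
This set determines $i$ and $j$: they are its $\leq_1$-least and
$\leq_2$-greatest elements. Put
\[
g_s = \sum_{i \trianglelefteq j,\ |Q(i,j)| = s} x_iy_j \in \breve I,
\qquad 1 \leq s \leq c.
\]
Let $\mathfrak p$ be a prime not containing $\breve I$; we must find some
$g_s \notin \mathfrak p$. The set $E$ of pairs $(k,l)$ with $k
\trianglelefteq l$ and $x_ky_l \notin \mathfrak p$ is non-empty. Choose
$(i,j') \in E$ with $i$ least under $\leq_1$, and $(i',j) \in E$ with $j$
greatest under $\leq_2$. Then $i \leq_1 i' \leq_1 j$ and $i \leq_2 j'
\leq_2 j$, so $(i,j) \in E$. Every other $(k,l) \in E$ has $Q(k,l)
\subsetneq Q(i,j)$. Thus, for $s = |Q(i,j)|$, exactly one term of $g_s$
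lies outside $\mathfrak p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ara}]
By Theorem~\ref{thm:depth}, $\xi = \projdim R/I - \height I$, so the first
assertion is Proposition~\ref{prop:diff}. Under the hypothesis of the
second, Proposition~\ref{prop:plane} then gives $\arank I \leq c + \xi =
\projdim R/I$. By a result of G.~Lyubeznik~\cite[Proposition~3]{Lyu},
$\arank J \geq \projdim R/J$ for every square-free monomial ideal $J$, so
equality holds.
\end{proof}

\end{document}
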